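\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\mathrm{Ric}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Static solutions to symplectic curvature flow]{A short proof of the normal form for static solutions to symplectic curvature flow in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball showed that a non-K\"ahler static solution to symplectic curvature flow on a four-manifold is steady, and that it is described by one holomorphic function wherever the Nijenhuis tensor is non-zero. We give a short, self-contained proof. Steadiness is detected on a single $J$-holomorphic curve, and the coordinates and the holomorphic function all come from one solution of a linear system. We also prove the global corollary that complete static solutions are K\"ahler--Einstein, allowing the Nijenhuis tensor to have zeros.
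\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\Omega,J,g)$ be an almost-K\"ahler manifold: $\Omega$ is a symplectic form, $J$ is a compatible almost complex structure, and $g=\Omega(\cdot,J\cdot)$. Write $\rho$ for the Chern--Ricci form and $\Ric$ for the Ricci tensor of $g$. Streets--Tian \cite{ST} extended K\"ahler--Ricci flow to such structures. Their \emph{symplectic curvature flow} is
\[
\tfrac{\partial}{\partial t}\Omega=-2\rho,\qquad
\tfrac{\partial}{\partial t}g=-2\rho^{1,1}-2\,\Ric^{2,0+0,2},
\]
where $J$ is used to regard $\rho^{1,1}$ as a symmetric tensor. We are concerned with the structures for which the right-hand sides equal $\lambda\Omega$ and $\lambda g$. Separating types, this condition takes the following form.

\begin{definition}
An almost-K\"ahler structure is a \emph{static solution} with constant $\lambda\in\R$ if
\[
\rho=-\tfrac{\lambda}{2}\,\Omega,\qquad \Ric^{2,0+0,2}=0.
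\]
It is called \emph{steady} when $\lambda=0$.
\end{definition}

The static solutions with integrable $J$ are the K\"ahler--Einstein structures, and these occur for every $\lambda$. The question is what else can occur.

\subsection{Results}

We give a new proof of the following theorem of Ball \cite{Ball}.

\begin{thm}\label{thm:main}
Let $(X,\Omega,J,g)$ be a four-dimensional static solution whose Nijenhuis tensor is non-zero at a point $x$. Then $\lambda=0$. Moreover, near $x$ there are $\C$-valued coordinates $z_1,z_2$, with $|z_1|<1$, and a nowhere-zero holomorphic function $h(z_1)$ such that
\begin{equation}\label{eq:normal}
\begin{aligned}
\Omega&=\frac i2\left(\frac{dz_1\wedge d\bar z_1}{|h|^2(1-|z_1|^2)}+dz_2\wedge d\bar z_2\right),\\
g&=\frac{|dz_1|^2}{|h|^2(1-|z_1|^2)}+\frac{|dz_2-\bar z_1\,d\bar z_2|^2}{1-|z_1|^2}.
\end{aligned}
\end{equation}
Conversely, if $h$ is holomorphic and nowhere zero on an open subset $\Sigma$ of the unit disk, then \eqref{eq:normal} is a steady static solution on $\Sigma\times\C$ with nowhere-zero Nijenhuis tensor.
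\end{thm}

Formula \eqref{eq:normal} corrects two misprints in the displayed formula of \cite{Ball}; see Remark \ref{rem:misprint}. We also prove the global consequence stated there.

\begin{cor}\label{cor:complete}
If the metric of a four-dimensional static solution is complete, then the solution is K\"ahler--Einstein.
\end{cor}

The compact case of the corollary is due to Streets--Tian \cite{ST}, and Kelleher \cite{Kel} considered the complete case under a sign condition on $\lambda$. The argument of \cite{ST} rests on work of Apostolov--Armstrong--Dr\u{a}ghici \cite{AAD1,AAD2}, who classified locally the almost-K\"ahler four-manifolds satisfying Gray's third curvature condition. That class contains the static solutions, so their longer classification offers another route to Theorem \ref{thm:main}. None of these results is used here, and we do not discuss the separate theorem of \cite{Ball} on solitons.

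The proof in \cite{Ball} decomposes the Chern curvature and the derivative of the Nijenhuis tensor into irreducible parts. It then prolongs the structure equations several times, excludes an exceptional branch, and integrates in stages. We keep Ball's adapted coframe, and we arrive at the same reduced equations \eqref{eq:reduced}. The rest is shortened in three ways.
\begin{enumerate}
\item The curvature decomposition is replaced by the statement that one $2$-form has no $(1,1)$-part (Lemma \ref{lem:static}). In particular, the anti-self-dual Weyl tensor never appears.
\item The prolongations are replaced by restriction to one $J$-holomorphic curve (Lemma \ref{lem:leaf}). There the remaining torsion coefficient $G$ satisfies $|G|^2=\lambda/2$ and a Cauchy--Riemann equation, and these force $G$ and $\lambda$ to vanish together. This is the main new step.
\item The successive integrations are replaced by one linear system, whose solution gives $z_1$, $z_2$ and $h$ by explicit formulas.
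\end{enumerate}
The proof of Theorem \ref{thm:main} uses only Cartan's structure equations, the symmetries of the Riemann tensor, the Frobenius theorem and the Poincar\'e lemma. The corollary uses Ahlfors' form of the Schwarz lemma in addition.

\section{Structure equations}

Let $(X,\Omega,J,g)$ be an almost-K\"ahler four-manifold. Choose a local unitary coframe, that is, $(1,0)$-forms $\eta_1,\eta_2$ with
\[
g=|\eta_1|^2+|\eta_2|^2,\qquad
\Omega=\tfrac i2(\eta_1\wedge\bar\eta_1+\eta_2\wedge\bar\eta_2).
\]
Let $Z_1,Z_2$ be the dual $(1,0)$-frame, and put $\Phi=\eta_1\wedge\eta_2$.

\subsection{The first structure equation}

By the fundamental lemma of Riemannian geometry, there are unique real $1$-forms $\alpha,\beta$ and complex $1$-forms $\nu,\theta$ such that
\begin{equation}\label{eq:first}
d\begin{bmatrix}\eta_1\\ \eta_2\\ \bar\eta_1\\ \bar\eta_2\end{bmatrix}
=A\wedge\begin{bmatrix}\eta_1\\ \eta_2\\ \bar\eta_1\\ \bar\eta_2\end{bmatrix},
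\qquad
A=\begin{bmatrix}
i\alpha&\nu&0&\bar\theta\\
-\bar\nu&i\beta&-\bar\theta&0\\
0&\theta&-i\alpha&\bar\nu\\
-\theta&0&-\nu&-i\beta
\end{bmatrix}.
\end{equation}
Here $A$ is the matrix of the Levi-Civita connection $\nabla$ on $1$-forms. Equation \eqref{eq:first} gives $d\Omega=i\theta\wedge\Phi-i\bar\theta\wedge\bar\Phi$, so $d\Omega=0$ says that $\theta$ has type $(1,0)$. If we write $\theta=\bar N_1\eta_1+\bar N_2\eta_2$, then
\[
(d\eta_j)^{0,2}=N_j\bar\Phi .
\]
Thus $N_1,N_2$ are the components of the Nijenhuis tensor, and
\[
n=(|N_1|^2+|N_2|^2)^{1/2}
\]
is a constant multiple of its norm. A change of coframe by a unitary matrix $U$ multiplies $\theta$ by $\overline{\det U}$.

Deleting $\theta$ from $A$ leaves a unitary connection whose torsion has no $(1,1)$-part. This is the Chern connection. Taking the trace of its curvature gives
\[
\rho=d\gamma,\qquad\text{where }\gamma=\alpha+\beta .
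\]

\subsection{The static equations}

Define an operator on complex forms by $D=d+i\gamma\wedge{}$, so that $D^2=i\rho\wedge{}$. The next lemma says that a static solution has holomorphic Nijenhuis tensor. It is a form of known identities (compare \cite[\S2]{AAD1} and \cite[Proposition A]{Kel}), and we include the proof.

\begin{lem}\label{lem:static}
The structure is static with constant $\lambda$ if and only if
\[
d\gamma=-\tfrac\lambda2\,\Omega\qquad\text{and}\qquad (D\theta)^{1,1}=0 .
\]
\end{lem}

\begin{proof}
Let $R(u,v,w,y)=g\big(([\nabla_u,\nabla_v]-\nabla_{[u,v]})w,y\big)$. The curvature matrix is $dA-A\wedge A$. Its $(3,2)$ entry and the sum of its first two diagonal entries give
\begin{equation}\label{eq:curv}
2R(\cdot,\cdot,Z_1,Z_2)=D\theta,\qquad
2\sum_kR(\cdot,\cdot,\bar Z_k,Z_k)=i\rho+2\bar\theta\wedge\theta .
\end{equation}
Put $M_{ab}=\sum_kR(\bar Z_k,Z_a,Z_b,Z_k)$. The first formula of \eqref{eq:curv} shows that
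\[
2M_{a1}=D\theta(\bar Z_2,Z_a),\qquad 2M_{a2}=-D\theta(\bar Z_1,Z_a),
\]
so $M=0$ exactly when $(D\theta)^{1,1}=0$. On the other hand, the definition of $\Ric$, the first Bianchi identity and the second formula of \eqref{eq:curv} give
\begin{align*}
M_{ab}+M_{ba}&=\tfrac12\Ric(Z_a,Z_b),\\
M_{ab}-M_{ba}&=-\sum_kR(Z_a,Z_b,\bar Z_k,Z_k)=-\tfrac i2\rho(Z_a,Z_b).
\end{align*}
So $M=0$ exactly when $\Ric^{2,0}=0$ and $\rho^{2,0}=0$. The lemma follows.
\end{proof}

\section{Static solutions in dimension four}

Near a point where $n>0$, choose the coframe so that $\theta=n\eta_1$, and set
\[
\psi=d\log n+i(2\alpha+\beta).
\]
Equation \eqref{eq:first} gives
\begin{align}
d\Phi&=i\gamma\wedge\Phi+n\,\bar\Phi\wedge\eta_2,\label{eq:dPhi}\\
D\theta&=n(\psi\wedge\eta_1+\nu\wedge\eta_2)+n^2\bar\Phi.\label{eq:Dtheta}
\end{align}
In particular,
\begin{equation}\label{eq:type}
(D\theta)^{1,1}=0\quad\Longleftrightarrow\quad \psi\text{ and }\nu\text{ have type }(1,0).
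\end{equation}

Suppose now that the structure is static.

\begin{lem}\label{lem:reduced}
The form $\psi$ is a multiple of $\eta_2$, and there is a function $G$ such that
\begin{equation}\label{eq:reduced}
\begin{aligned}
d\eta_1&=i\alpha\wedge\eta_1+n\,\bar\eta_1\wedge\bar\eta_2,\\
d\eta_2&=i\beta\wedge\eta_2+G\,\eta_1\wedge\bar\eta_2 .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:type}, $\psi\wedge\eta_1+\nu\wedge\eta_2=f\Phi$ for some function $f$, and so
\[
D\theta=nf\Phi+n^2\bar\Phi .
\]
Apply $D$. The left side becomes $i\rho\wedge\theta$, which has type $(2,1)$. By \eqref{eq:dPhi}, the $(1,2)$-part of the right side is $n^2(f\eta_2+2\,d\log n)\wedge\bar\Phi$. Hence $2(d\log n)^{1,0}=-f\eta_2$.

Since $\psi$ is a $(1,0)$-form with real part $d\log n$, this says that $\psi=-f\eta_2$. Then $\psi\wedge\eta_1=f\Phi$, which leaves $\nu\wedge\eta_2=0$. Write $\nu=\bar G\eta_2$ and substitute in \eqref{eq:first}.
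\end{proof}

\subsection{Steadiness}

By \eqref{eq:reduced}, the plane field $\eta_2=0$ is integrable. Its leaves are $J$-holomorphic curves, and the next lemma is proved on one leaf at a time.

\begin{lem}\label{lem:leaf}
We have $\lambda=0$ and $G=0$.
\end{lem}

\begin{proof}
Differentiating the second equation of \eqref{eq:reduced} gives
\[
0=\big(i\,d\beta-|G|^2\eta_1\wedge\bar\eta_1\big)\wedge\eta_2
+\big(dG+i(\alpha-2\beta)G\big)\wedge\eta_1\wedge\bar\eta_2 .
\]
Evaluate this on $(Z_1,\bar Z_1,Z_2)$ and on $(Z_1,\bar Z_1,\bar Z_2)$. We find that, after pulling back to any leaf $F$,
\begin{equation}\label{eq:leaf}
i\,d\beta=|G|^2\eta_1\wedge\bar\eta_1,\qquad
\big(dG+i(\alpha-2\beta)G\big)\wedge\eta_1=0 .
\end{equation}
Also $\psi$ pulls back to zero on $F$. So on $F$ we have $\beta=-2\alpha$, and therefore $d\beta=2\,d\gamma=-\lambda\Omega$. The first equation of \eqref{eq:leaf} now reads
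\[
|G|^2=\lambda/2 .
\]

Suppose that $\lambda\ne0$. Then $|G|$ is a non-zero constant, so the form $dG/G+5i\alpha$ on $F$ is purely imaginary. By the second equation of \eqref{eq:leaf} it also has type $(1,0)$, so it is zero. Thus $\alpha$ is closed on $F$. Hence so is $\beta=-2\alpha$, which contradicts $d\beta=-\lambda\Omega$. Therefore $\lambda=0$, and $G=0$ on every leaf.
\end{proof}

\begin{remark}
The function $G$ measures the non-integrability of the opposite almost complex structure, whose $(1,0)$-forms are $\bar\eta_1$ and $\eta_2$. Proving that this structure is K\"ahler is also the central step of \cite{AAD2}, in the wider setting of that paper.
\end{remark}

\subsection{Integrating the structure equations}

Put $\sigma=n\eta_2$. Since $G=0$ and $\psi\wedge\eta_2=0$, equations \eqref{eq:reduced} become
\begin{equation}\label{eq:final}
d\eta_1=i\alpha\wedge\eta_1+\bar\eta_1\wedge\bar\sigma,\qquad
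d\sigma=-2i\alpha\wedge\sigma .
\end{equation}
Let $\chi=i\,d\alpha+\sigma\wedge\bar\sigma$. Differentiating \eqref{eq:final} gives $\chi\wedge\eta_1=0$ and $\chi\wedge\sigma=0$, so $\chi$ is a multiple of $\Phi$. Since $\chi$ is purely imaginary, $\chi=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:leaf} shows that $\lambda=0$. Consider the linear system
\begin{equation}\label{eq:linear}
dp=-ip\,\alpha+q\,\sigma,\qquad dq=iq\,\alpha+p\,\bar\sigma
\end{equation}
for complex functions $p,q$. Modulo the system, the exterior derivatives of the right-hand sides are $-p\chi$ and $q\chi$, which vanish. By the Frobenius theorem there is a solution near $x$ with $(p,q)=(1,0)$ at $x$. Equations \eqref{eq:final} and \eqref{eq:linear} give
\[
d(|p|^2-|q|^2)=0,\qquad d(p\eta_1+q\bar\eta_1)=0 .
\]
In particular $|p|^2-|q|^2=1$. As $d\gamma=0$, we may write $\gamma=d\tau$ near $x$ with $\tau$ real. Define $z_1$, $z_2$ and $h$ by
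\[
z_1=\bar q/p,\qquad dz_2=p\eta_1+q\bar\eta_1,\qquad h=ne^{i\tau}/p .
\]
Then $1-|z_1|^2=|p|^{-2}$, and \eqref{eq:linear} gives $dz_1=\sigma/p^2$. Solving for the coframe,
\begin{equation}\label{eq:coframe}
\eta_1=\bar p\,(dz_2-\bar z_1\,d\bar z_2),\qquad \eta_2=\frac{p^2}{n}\,dz_1 .
\end{equation}
Hence $z_1,z_2$ are coordinates near $x$. Next,
\[
dh/h=\psi-(q/p)\,\sigma
\]
is a multiple of $\eta_2$, and so of $dz_1$. Thus $h$ is locally a holomorphic function of $z_1$. Finally,
\begin{equation}\label{eq:n}
n^2=\frac{|h|^2}{1-|z_1|^2},
\end{equation}
and substituting \eqref{eq:coframe} and \eqref{eq:n} into $\Omega$ and $g$ gives \eqref{eq:normal}.

For the converse, put $u=1-|z_1|^2$. The form $\Omega$ in \eqref{eq:normal} is closed, and
\[
\eta_1=\frac{dz_2-\bar z_1\,d\bar z_2}{\sqrt u},\qquad
\eta_2=\frac{dz_1}{|h|\sqrt u}
\]
is a unitary coframe for $(\Omega,g)$. Using $d\bar z_2=(\bar\eta_1+z_1\eta_1)/\sqrt u$, we find that \eqref{eq:first} holds with
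\[
\nu=0,\quad \theta=\frac{|h|}{\sqrt u}\,\eta_1,\quad
\alpha=\Im\frac{\bar z_1\,dz_1}{u},\quad \beta=\Im\frac{dh}{h}-\alpha .
\]
Thus $n=|h|/\sqrt u>0$, the form $\gamma=\Im(dh/h)$ is closed, and $\psi=dh/h+\bar z_1\,dz_1/u$ has type $(1,0)$. By \eqref{eq:type} and Lemma \ref{lem:static}, the structure is static with $\lambda=0$.
\end{proof}

\begin{remark}\label{rem:misprint}
The cross term of the metric \eqref{eq:normal} is $-2\Re(z_1\,dz_2^2)/(1-|z_1|^2)$. In the arXiv version of \cite{Ball} it is printed without the factor $2$ and with $\bar z_1$ in place of $z_1$. The factor is needed for $g$ to be compatible with $\Omega$. With the factor restored but $\bar z_1$ retained, $J$ would be integrable. The coframe derived in \cite{Ball} gives exactly \eqref{eq:normal} once $z_1$ is renamed $\bar z_1$.
\end{remark}

\subsection{Complete solutions}

The normal form holds only where $n>0$, and $z_1$ need not range over the whole disk. We deal with both points by the largest-flat-disk argument from minimal surface theory, which goes back to Osserman \cite{Oss}. It relies on Ahlfors' lemma \cite{Ahl}: if $m>0$ is smooth and the metric $m^2|dw|^2$ has curvature at most $-4$ on the disk $|w|<s$, then $m\le s/(s^2-|w|^2)$.

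\begin{proof}[Proof of Corollary \ref{cor:complete}]
It is enough to show that $n\equiv0$, so suppose that $n(x)>0$. On the open set $\{n>0\}$, the plane field $\theta=0$ defines a foliation, given in the coordinates of Theorem \ref{thm:main} by $z_2=\mathrm{const}$. Let $L$ be the leaf through $x$, and put $g_0=n^{-2}g|_L$. By \eqref{eq:normal} and \eqref{eq:n}, locally
\[
g_0=\frac{|dz_1|^2}{|h|^4},\qquad n^4g_0=\frac{|dz_1|^2}{(1-|z_1|^2)^2}.
\]
So $g_0$ is flat and $n^4g_0$ has curvature $-4$.

Let $\{|w|<r\}\subset T_xL$, with $0<r\le\infty$, be the largest disk on which the exponential map of $g_0$ is defined. This map pulls $g_0$ back to $|dw|^2$, so Ahlfors' lemma applies with $m=n^2$ for every $s<r$. Taking $w=0$ shows that $r\le n(x)^{-2}<\infty$. Letting $s\to r$ then gives
\[
n^2\le\frac{r}{r^2-|w|^2}.
\]
By the maximality of $r$, some unit-speed $g_0$-geodesic $c:[0,r)\to L$ starting at $x$ cannot be extended. Its $g$-length is
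\[
\int_0^r n(c(t))\,dt\le\int_0^r\sqrt{\frac{r}{r^2-t^2}}\,dt<\infty .
\]
As $g$ is complete, $c(t)$ converges to a point $y\in X$ as $t\to r$.

The function $n$ is the norm of a smooth tensor, so it has a Lipschitz constant $C$ near $y$. Since $|c'|_g=n$, we have $|\frac{d}{dt}\log n(c(t))|\le C$ for $t$ near $r$. Hence $n(y)>0$, and the normal form holds near $y$. In these coordinates $z_2$ is eventually constant along $c$, so $y$ lies in $L$ and $c$ converges to $y$ within $L$. But then $c$ can be extended, a contradiction.
\end{proof}

\end{document}
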